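\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\setlist[enumerate]{label=\textup{(\arabic*)},itemsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}

\newcommand{\kk}{\Bbbk}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\Ass}{\mathsf{Ass}}
\newcommand{\cP}{\mathcal P}
\newcommand{\ov}{\overline}
\newcommand{\lra}{\longrightarrow}
\newcommand{\new}[1]{\textbf{\emph{#1}}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1.}}

\title{\textsc{Necessary and sufficient conditions for derived Poincar\'e--Birkhoff--Witt theorems}}
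\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterise the derived Poincar\'e--Birkhoff--Witt property of Khoroshkin and Tamaroff. In characteristic zero, a morphism of dg operads whose domain has connected homology has this property if and only if its universal envelope preserves quasi-isomorphisms and the induced map on homology is PBW. The first condition is redundant for minimal models. Thus a map of connected operads is PBW if and only if an arbitrary lift of it to minimal models is derived PBW, and in this case we construct envelopes of Baranovsky type. We also give criteria for operads that are not connected and for arbitrary ground rings. Finally, freeness up to homotopy is shown to be strictly stronger than the derived PBW property and, in finite type, equivalent to that property in families.
\end{abstract}

\tableofcontents

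\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

In characteristic zero, the Poincar\'e--Birkhoff--Witt theorem identifies the universal envelope of a Lie algebra with its symmetric algebra, and it implies that the envelope of a dg Lie algebra commutes with homology. Both statements have analogues for a morphism of operads $f:P\lra Q$ and its envelope $f_!(X)=Q\circ_PX$. For the first, V.~Dotsenko and P.~Tamaroff~\cite{DT} found the exact condition: the space $f_!(X)$ depends only on the space underlying $X$ if and only if $Q$ is a free right $P$-module, and then $f$ is called PBW. For the second, A.~Khoroshkin and P.~Tamaroff~\cite{KT} call a morphism of dg operads \emph{derived PBW} if the natural map
\[ F_X:(Hf)_!(HX)\lra H(f_!X) \]
is invertible for every $P$-algebra $X$.

The main theorem of~\cite{KT} gives a sufficient condition, almost-freeness, for $f$ to be derived PBW and for $Hf_!$ to be isomorphic to $TH$, where $T$ is an endofunctor of graded vector spaces. It is verified there for $\Lie_\infty\lra\Ass_\infty$ by a degeneration to the homotopy Poisson operad. Two problems are left open: to relate classical PBW maps to derived PBW maps between cofibrant replacements (end of Section~1 of~\cite{KT}), and to find other conditions that lead to derived PBW theorems (Section~3.1). The later work known to us concerns particular morphisms. E.~Getzler~\cite{Get} made the envelope of V.~Baranovsky~\cite{Bar} explicit, and O.~Antol\'in Camarena, L.~Brantner and G.~Heuts~\cite{ABH} proved PBW theorems for spectral Lie algebras and $E_n$-algebras.

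We answer both problems by giving conditions that are necessary as well as sufficient.

\begin{theorem*}
Let $f:P\lra Q$ be a morphism of dg operads such that $HP$ is connected. The following are equivalent:
\begin{enumerate}
\item $f$ is derived PBW,
\item $f_!$ preserves quasi-isomorphisms and $Hf$ is PBW,
\item $Hf_!$ is naturally isomorphic to $TH$ for some endofunctor $T$ of graded vector spaces.
\end{enumerate}
If $P$ and $Q$ are connected and quasi-free and $P$ is minimal, these conditions hold if and only if $Hf$ is PBW.
\end{theorem*}

In the last assertion $f$ need not be a cofibration, and no Koszul property is assumed. The derived PBW theorem for $L_\infty$-algebras is the case $\Lie\lra\Ass$ of the next result.

\begin{corollary*}
Let $g$ be a morphism of connected graded operads and let $f:P_\infty\lra Q_\infty$ be any lift of $g$ to minimal models. Then $f$ is derived PBW if and only if $g$ is PBW. If $g$ is PBW with basis $T$, then for every $P_\infty$-algebra $X$ there is a natural $Q_\infty$-algebra structure on $T\circ X$ such that $X\lra T\circ X$ is a strict $P_\infty$-morphism and $f_!(X)\lra T\circ X$ is a strict quasi-isomorphism.
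\end{corollary*}

For operads that are not connected, or over other ground rings, we prove the following.

\begin{theorem*}
Let $f:P\lra Q$ be a morphism of dg operads.
\begin{enumerate}
\item Let $T$ be an endofunctor of graded vector spaces. Then $Hf_!\cong TH$ if and only if $f_!$ preserves quasi-isomorphisms and $(Hf)_!\cong T$ on graded algebras. In this case $f$ is derived PBW.
\item Suppose that $P(0)=0$, and allow any commutative ground ring. Then $f$ is derived PBW if and only if $f_!$ preserves quasi-isomorphisms and $F$ is invertible on abelian algebras.
\item Suppose that $HP(0)=0$ and that $HP$ and $HQ$ are non-negatively graded. Then $f$ is derived PBW if and only if both $f_!$ and $(Hf)_!$ preserve quasi-isomorphisms.
\end{enumerate}
\end{theorem*}

The third statement becomes false if one allows constants, negative degrees or positive characteristic.

By analogy with~\cite{DT}, one might expect $f$ to be derived PBW exactly when $Q$ is free up to homotopy. This is false, already for $P=\Lie$. It becomes true if one considers algebras over all commutative dg bases.

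\begin{theorem*}
Suppose that $P$ is connected and that all $P(n)$ and $Q(n)$ are finite dimensional. Then the right $P$-module $Q$ is chain equivalent to a free module on a basis of cycles if and only if $f$ is derived PBW in families.
\end{theorem*}

\head{Structure} Section~\ref{sec:criteria} contains the general criteria and compares them with almost-freeness. Section~\ref{sec:applications} applies them to minimal models, small envelopes, associative envelopes and families. Section~\ref{sec:further} records what remains open, and the appendix gives the three counterexamples.

\head{Notation and conventions} Unless stated otherwise, $\kk$ is a field of characteristic zero. Complexes are homologically graded and may be unbounded. Operads, algebras and modules are dg, and \emph{graded} means that the differential is zero or has been forgotten. Modules over operads are right modules; we refer to~\cite{Fre,LV} for them. The unit operad is $I$. An operad $P$ is \new{reduced} if $P(0)=0$, and \new{connected} if moreover $P(1)=\kk$. References to~\cite{KT} follow its arXiv version.

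\section{Criteria for the derived PBW property}\label{sec:criteria}

Only the right module structure of $Q$ matters, so we fix an operad $P$ and a $P$-module $M$, and write $O=HP$ and $N=HM$. We call $M$ \new{derived PBW} if
\[ F_X:N\circ_OHX\lra H(M\circ_PX) \]
is invertible for all $P$-algebras $X$, and \new{homotopical} if $M\circ_P-$ preserves quasi-isomorphisms. The first property implies the second. In characteristic zero, $F$ is invertible on every free algebra $P\circ V$ by the K\"unneth formula.

\subsection{Arbitrary dg operads}

A \new{cell extension} of an algebra $X^0$ is the colimit of a sequence $X^0\to X^1\to\cdots$ in which $X^{i+1}$ is obtained by freely adjoining to $X^i$ generators whose differentials are cycles of $X^i$. Every map out of $X^0$ factors as a cell extension followed by a quasi-isomorphism: adjoin cycles to make it surjective on homology, and then repeatedly kill the kernel. A \new{cell algebra} is a cell extension of the initial algebra. These remarks and the next lemma hold over any commutative ring.

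\begin{lemma}\label{lem:cell}
Let $\pi:M'\lra M$ be a map of $P$-modules. Suppose that $\pi\circ_P(X^0\amalg(P\circ V))$ is a quasi-isomorphism for every free graded $\kk$-module $V$. Then $\pi\circ_PX$ is a quasi-isomorphism for every cell extension $X$ of $X^0$.
\end{lemma}

\begin{proof}
Both functors commute with filtered colimits, so we may assume that finitely many generators are adjoined. Give $X^0$ weight zero and, inductively, give each generator a positive weight larger than that of every term of its differential. The increasing filtration by weight is bounded below and exhaustive, and the associated graded map is the one in the hypothesis.
\end{proof}

Let $B(M,P,X)$ be the direct sum totalisation of the simplicial complex $M\circ P^{\circ\bullet}\circ X$. For a graded $O$-algebra $Y$, let $\Tor^O_s(N,Y)$ be the homology of $N\circ O^{\circ\bullet}\circ Y$ in simplicial degree $s$. This has long exact sequences in $N$ and commutes with filtered colimits in $N$. The next argument is standard; compare~\cite{Fre} and \cite[Section~3.1]{KT}.

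\begin{lemma}\label{lem:bar}
If $M$ is homotopical and $\Tor_s^O(N,HX)=0$ for $s>0$, then $F_X$ is invertible. If the $O$-module $N$ is homotopical, then $\Tor^O_s(N,Y)=0$ for $s>0$ and all graded $O$-algebras $Y$.
\end{lemma}

\begin{proof}
The map of $P$-modules $B(M,P,P)\lra M$ is a quasi-isomorphism, owing to an extra degeneracy. By Lemma~\ref{lem:cell}, so is $B(M,P,X)\lra M\circ_PX$ when $X$ is a cell algebra. The filtration by simplicial degree gives a convergent spectral sequence
\[ E^2_s=\Tor_s^O(N,HX)\Longrightarrow HB(M,P,X), \]
so $B(M,P,-)$ preserves quasi-isomorphisms. If $M$ is homotopical, it follows that $B(M,P,X)\lra M\circ_PX$ is a quasi-isomorphism for all $X$. The edge map is then $F_X$, which proves the first claim. For the second, apply this quasi-isomorphism to $N$, $O$ and $Y$.
\end{proof}

\begin{theorem}\label{thm:general}
Let $T$ be any endofunctor of graded vector spaces. The following are equivalent:
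\begin{enumerate}
\item $H(M\circ_PX)\cong T(HX)$, naturally in the $P$-algebra $X$,
\item $M$ is homotopical and $N\circ_OY\cong T(Y)$, naturally in the graded $O$-algebra $Y$.
\end{enumerate}
If they hold, then $M$ is derived PBW.
\end{theorem}

\begin{proof}
Assume (1). Then $M$ is homotopical by naturality. Taking $X=P\circ V$ for a graded space $V$, we obtain isomorphisms
\[ N\circ_O(O\circ V)\cong H(M\circ_PX)\cong T(O\circ V). \]
Every map of $O$-algebras $O\circ V\lra O\circ V'$ is induced by a map of $P$-algebras $P\circ V\lra P\circ V'$, as one sees by choosing cycles. Hence these isomorphisms are natural for all maps between free graded $O$-algebras. We now use split coequalisers as in~\cite[Theorem~3.1]{DT}. The coequaliser $O\circ O\circ Y\rightrightarrows O\circ Y\lra Y$ is preserved by $N\circ_O-$, and it is preserved by $T$ because it splits in graded vector spaces. This gives (2).

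Assume (2). Then $N\circ O^{\circ\bullet}\circ Y$ is obtained by applying $T$ to the simplicial space $O^{\circ(\bullet+1)}\circ Y$. The latter is augmented over $Y$ with an extra degeneracy, and every functor preserves this structure. Thus $\Tor_s^O(N,Y)=0$ for $s>0$. By Lemma~\ref{lem:bar}, $M$ is derived PBW, and (1) follows.
\end{proof}

\subsection{Reduction to abelian algebras}

In this subsection $\kk$ is any commutative ring and $P$ is reduced. Put $A=P(1)$ and $R=HA$, and regard them as operads concentrated in arity one. A $P$-algebra is \new{abelian} if all operations of arity at least two act by zero, so that it is just a left $A$-module $W$. The \new{indecomposables} of $M$ and $N$ are $\ov M=M\circ_PA$ and $\ov N=N\circ_OR$. For abelian $W$ we have
\[ M\circ_PW=\bigoplus_{n\geqslant0}\ov M(n)\circ_AW,\qquad
\ov M(n)\circ_AW=\bigl(\ov M(n)\otimes_{A^{\otimes n}}W^{\otimes n}\bigr)_{\Sigma_n}. \]

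For a graded $O$-algebra $Y$, filter $N\circ_OY$ by the images of $\bigoplus_{m\leqslant n}N(m)\otimes Y^{\otimes m}$. There are canonical surjections
\[ \sigma_n:\ov N(n)\circ_RY\lra\gr_n(N\circ_OY), \]
of the kind used by A.~Mikhalev and I.~Shestakov~\cite{MS} to define PBW pairs. Filtrations with similar quotients are available for derived envelopes; see~\cite{ABH}. We need one for the strict functor $M\circ_P-$, with no flatness or cofibrancy assumptions.

\begin{lemma}\label{lem:model}
Let $M$ be homotopical. There is a quasi-isomorphism of $P$-modules $\pi:M'\lra M$ such that:
\begin{enumerate}
\item $M'$ has an exhaustive filtration $0=M'_{-1}\subseteq M'_0\subseteq\cdots$, split as a filtration of graded modules, with $M'_n/M'_{n-1}=E(n)\circ_AP$ and $E(n)$ concentrated in arity $n$,
\item $\pi\circ_PX$ is a quasi-isomorphism for every $P$-algebra $X$.
\end{enumerate}
\end{lemma}

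\begin{proof}
We construct $M'$, and then verify (2), first for abelian algebras.

\head{Step 1} Given $\pi:M'_{n-1}\lra M$, let $M'_n$ be the cone of
\[ (\alpha,-\beta):M'_{n-1}(n)\circ_AP\lra M'_{n-1}\oplus\bigl(M(n)\circ_AP\bigr), \]
where $\alpha$ is the action and $\beta$ is induced by $\pi$. Extend $\pi$ by the action on $M(n)\circ_AP$ and by zero on the suspended summand. Then (1) holds for the union $M'$, with $E(n)$ the cone of $-\pi:M'_{n-1}(n)\lra M(n)$. In particular, $\ov{M'}(n)=E(n)$.

As $P$ is reduced, the $n$th step does not change arities below $n$, and in arity $n$ it produces the mapping cylinder of $M'_{n-1}(n)\lra M(n)$. Hence $\pi$ is a chain homotopy equivalence, equivariantly for the symmetric groups and for $A$. It follows that $\pi\circ_P(P\circ_AW)=\pi\circ_AW$ is a chain homotopy equivalence for every left $A$-module $W$. We have
\[ (P\circ_AW)\amalg(P\circ V)=P\circ_A\bigl(W\oplus(A\otimes V)\bigr), \]
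so by Lemma~\ref{lem:cell}, $\pi\circ_PX$ is a quasi-isomorphism for every cell extension $X$ of $P\circ_AW$.

\head{Step 2} We prove by induction on $n$ that
\begin{equation}\label{eq:layer}
E(n)\circ_AW\lra\ov M(n)\circ_AW
\end{equation}
is a quasi-isomorphism for all $W$. The target preserves quasi-isomorphisms in $W$, being a summand of $M\circ_PW$. By induction, $E(m)\circ_A-$ therefore preserves them for $m<n$.

Give $W$ weight one. The map of algebras $P\circ_AW\lra W$ is bijective in weights at most one. We can thus factor it as a cell extension, with homogeneous generators of weights at least two, followed by a quasi-isomorphism $X\lra W$. The algebra $X$ lies in positive weights, and its part of weight one is $W$.

Consider $M'\circ_PX\lra M'\circ_PW$ in weight $n$. Its graded pieces are the weight $n$ parts of the maps $E(m)\circ_AX\lra E(m)\circ_AW$. These are quasi-isomorphisms for $m<n$ and an isomorphism for $m=n$, while both sides vanish for $m>n$. So the map is a quasi-isomorphism in weight $n$. On the other hand, both maps
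\[ M'\circ_PX\lra M\circ_PX\lra M\circ_PW \]
are quasi-isomorphisms, by Step 1 and by hypothesis. Therefore $\pi\circ_PW$ is a quasi-isomorphism in weight $n$, where it is the map~\eqref{eq:layer}.

\head{Step 3} All the functors $E(n)\circ_A-$ now preserve quasi-isomorphisms, so $M'$ is homotopical by (1). Since (2) holds for cell algebras by Step 1, it holds for all algebras.
\end{proof}

\begin{theorem}\label{thm:abelian}
Let $P$ be a reduced operad over a commutative ring. Then $M$ is derived PBW if and only if it is homotopical and $F_W$ is invertible for every abelian algebra $W$. In this case the maps $\sigma_n$ give, for every $P$-algebra $X$, a natural isomorphism
\[ \ov N\circ_RHX\cong\gr H(M\circ_PX). \]
\end{theorem}

\begin{proof}
The conditions are clearly necessary. If they hold, Lemma~\ref{lem:model} allows us to replace $M$ by $M'$. Put $U_n=M'_n\circ_PX$, so that $U_n/U_{n-1}=E(n)\circ_AX$. The hypothesis, applied to the $A$-module underlying $X$, says that the maps
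\[ \kappa_n:\ov N(n)\circ_RHX\lra H(U_n/U_{n-1}) \]
are invertible. Thus $H(U_n/U_{n-1})$ is spanned by the classes of tensors $m\otimes x_1\otimes\cdots\otimes x_n$ in which $m\in M'(n)=M'_n(n)$ and the $x_i\in X$ are cycles. These tensors are cycles in $U_n$, so the sequences
\[ 0\lra HU_{n-1}\lra HU_n\lra H(U_n/U_{n-1})\lra0 \]
are exact. Hence the $HU_n$ form an exhaustive filtration of $H(M'\circ_PX)$. The map $F_X$ respects the filtrations, and $(\gr_nF_X)\sigma_n=\kappa_n$. Since $\sigma_n$ is surjective, both $\sigma_n$ and $\gr_nF_X$ are invertible, and hence so is $F_X$.
\end{proof}

\subsection{Criteria in terms of homology}

We return to a field of characteristic zero and assume only that $HP(0)=0$. We keep the notation $A$, $R$ and $\ov N$, and let $N_n\subseteq N$ be the submodule generated by the arities at most $n$. A graded left $R$-module is \new{realisable} if it is the homology of a left $A$-module. Free modules are realisable, and all modules are if $A$ has zero differential or if $R=\kk$.

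\begin{lemma}\label{lem:flat}
Let $M$ be derived PBW, fix $n$ and put $G=\ov N(n)$.
\begin{enumerate}
\item The natural map $G\circ_RO\lra N_n/N_{n-1}$ is an isomorphism.
\item If $Y_1,\dots,Y_n$ are realisable, then $\Tor_s^{R^{\otimes n}}(G,Y_1\otimes\cdots\otimes Y_n)=0$ for $s>0$.
\item If $R$ is non-negatively graded and $G$ is bounded below, the same holds for all graded $R$-modules $Y_1,\dots,Y_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P'\subseteq P$ be the suboperad of positive arities, whose homology is $O$. For a $P'$-algebra $J$, the $P$-algebra $P\circ_{P'}J=P(0)\oplus J$ has homology $HJ$, and $M\circ_{P'}J=M\circ_P(P\circ_{P'}J)$. So $M$ is derived PBW over $P'$, and we may assume that $P$ is reduced.

\head{Step 1} Evaluated on a graded space $V$, the map in (1) is $\sigma_n$ for the algebra $O\circ V=H(P\circ V)$. This is invertible for all $V$ by Theorem~\ref{thm:abelian}, which proves (1).

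\head{Step 2} Put $\Phi(Y_1,\dots,Y_n)=G\otimes_{R^{\otimes n}}(Y_1\otimes\cdots\otimes Y_n)$. The multilinear summand of $F_W$, for the abelian algebra $W=W_1\oplus\cdots\oplus W_n$, is an isomorphism
\[ \Phi(HW_1,\dots,HW_n)\lra H\bigl(\ov M(n)\otimes_{A^{\otimes n}}(W_1\otimes\cdots\otimes W_n)\bigr). \]
Fix all the $W_j$ except $W_i$, and let $D$ be the right $A$-module obtained by tensoring $\ov M(n)$ with them. Taking $W_i=A$ gives $HD=\Phi(HW_1,\dots,R,\dots,HW_n)$. The isomorphism then says that $HD\otimes_RHW\lra H(D\otimes_AW)$ is invertible for all $W$.

We claim that $HD$ is flat. Given a graded $R$-module $Y$, choose an exact sequence $0\to K\to L_1\to L_0\to Y\to0$ with $L_0$ and $L_1$ free. Lift $L_1\to L_0$ to a map of free $A$-modules, and let $W$ be its cone. With $K[1]_t=K_{t-1}$, there is an exact sequence
\begin{equation}\label{eq:heller}
0\lra Y\lra HW\lra K[1]\lra0.
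\end{equation}
In the long exact sequence of the cone $D\otimes_AW$, the map $H(D\otimes_AW)\lra HD\otimes_RL_1[1]$ factors through $HD\otimes_RK[1]$, because its domain is $HD\otimes_RHW$. Therefore
\[ HD\otimes_RK\lra HD\otimes_RL_1\lra HD\otimes_RL_0 \]
is exact, that is, $\Tor_1^R(HD,Y)=0$.

We have shown that $\Phi$ is exact in each variable when the others are realisable. The groups in (2) are computed by applying $\Phi$ to free resolutions of the $Y_i$. We may replace these resolutions by the $Y_i$ one at a time without changing the homology, and (2) follows.

\head{Step 3} By passing to filtered colimits, it suffices to prove (3) for modules that are bounded below. Among such modules, we remove the assumption of realisability one variable at a time. Fix the other variables and write $\tau_s(Y)$ for the graded Tor space as a functor of the remaining one. We may assume that $\tau_s$, for $s>0$, vanishes on realisable modules that are bounded below.

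If $Y$ is bounded below, we can choose $L_0$ and $L_1$ bounded below, and then so is $HW$. For $s>0$, the sequence~\eqref{eq:heller} and dimension shifting give
\[ \tau_s(Y)_t\cong\tau_{s+1}(K)_{t-1}\cong\tau_{s+3}(Y)_{t-1}. \]
(This is the periodicity observed by Heller; see~\cite[Section~2]{HL}.) Since $R$ is non-negatively graded and all modules involved are bounded below, the spaces $\tau_s(Y)$ have a lower bound independent of $s$. Iterating the isomorphism gives $\tau_s(Y)_t=0$.
\end{proof}

\begin{theorem}\label{thm:homology}
Suppose that $HP(0)=0$.
\begin{enumerate}
\item $M$ is derived PBW if and only if it is homotopical and $\Tor_s^O(N,HX)=0$ for all $s>0$ and all $P$-algebras $X$.
\item Suppose that every graded $R$-module is realisable, or that $R$ is non-negatively graded and each $N(n)$ is bounded below. Then $M$ is derived PBW if and only if $M$ and $N$ are both homotopical.
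\item Suppose that $O$ is connected. Then $M$ is derived PBW if and only if it is homotopical and $N$ is free. In this case $H(M\circ_PX)\cong\ov N\circ HX$, naturally in $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
The conditions in (1) and (2) are sufficient by Lemma~\ref{lem:bar}. In (3), sufficiency and the last assertion follow from Theorem~\ref{thm:general}. Assume from now on that $M$ is derived PBW.

\head{Step 1} Let $Y$ be a graded $O$-algebra and let $G=\ov N(n)$. The terms of the simplicial resolution $Y_\bullet=O^{\circ(\bullet+1)}\circ Y$ are free $O$-algebras, so they are realisable $R$-modules. By the Eilenberg--Zilber theorem and Lemma~\ref{lem:flat}(2), $Y_\bullet^{\otimes n}$ resolves $Y^{\otimes n}$ by modules that are acyclic for $G\otimes_{R^{\otimes n}}-$. Together with Lemma~\ref{lem:flat}(1), this gives
\begin{equation}\label{eq:tor}
\Tor_s^O(N_n/N_{n-1},Y)=H_s(G\circ_RY_\bullet)=\Tor_s^{R^{\otimes n}}(G,Y^{\otimes n})_{\Sigma_n}.
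\end{equation}
For $Y=HX$ and $s>0$ this vanishes. Induction on $n$ and passage to the colimit prove (1).

\head{Step 2} Under the hypotheses of (2), Lemma~\ref{lem:flat} shows that $\Phi$ is exact in each variable and that~\eqref{eq:tor} vanishes for $s>0$ and all $Y$. Let $Y$ be a dg $O$-algebra. Applying this to its underlying graded algebra, we see that the complexes $N_n\circ_OY$ form an exhaustive filtration of $N\circ_OY$ with quotients $\Phi(Y,\dots,Y)_{\Sigma_n}$.

It remains to see that $\Phi$ preserves quasi-isomorphisms in each variable or, taking cones, that $\Phi(Y_1,\dots,Y_n)$ is acyclic when some $Y_i$ is. Each of the other $Y_j$ is an extension of two modules with zero differential, namely its cycles and the quotient by them. By exactness we may assume that these $Y_j$ have zero differential. Then $\Phi$ is the tensor product of $Y_i$ with a flat graded module, which is acyclic. This proves (2).

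\head{Step 3} If $R=\kk$, an equivariant section of $N\lra\ov N$ induces a map $\ov N\circ O\lra N$. Filter its domain by the arity in $\ov N$ and its codomain by the $N_n$. The associated graded map is invertible by Lemma~\ref{lem:flat}(1), so $N$ is free.
\end{proof}

For $M=Q$, Theorems~\ref{thm:general}, \ref{thm:abelian} and~\ref{thm:homology} give the three equivalences in the first theorem of the introduction, and all of the second.

\head{Relation to almost-free modules} In~\cite{KT}, a module is called almost-free if it has a bounded below exhaustive filtration whose associated graded module is chain equivalent to a free module on a basis of cycles. Theorem~1.1 of~\cite{KT} should be read with two provisos: the associated graded construction commutes with $-\circ_PX$, and the spectral sequence of the filtration collapses at $E^1$. The first makes the module homotopical and the second makes its homology free, so Theorem~\ref{thm:general} recovers that result.

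The second proviso cannot be omitted. Let $P\subseteq\Ass_\infty$ be the suboperad generated by $m_2$. As a graded $P$-module, $\Ass_\infty$ is free on the trees in which no vertex $m_2$ has two leaves as inputs. The filtration by homological degree therefore satisfies the definition. But for a non-zero abelian algebra $W$ concentrated in degree zero we have $(Hf)_!(W)=W$, whereas $m_3$ gives non-zero classes in $H_1(f_!W)$. The derived PBW theorem for $L_\infty$-algebras is unaffected, and is a case of Theorem~\ref{thm:minimal} below.

\section{Applications}\label{sec:applications}

Throughout this section $P$ is connected. An operad is \new{quasi-free} if its underlying graded operad is free on generators of arities at least two, and \new{minimal} if, in addition, their differentials are decomposable. A module is \new{quasi-free} if its underlying graded module is free. We say that a statement holds \emph{through arity $n$} if it holds once the components of larger arity are discarded. We write $M^+$ for the submodule of $M$ formed by the arities at least two.

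\begin{lemma}\label{lem:qf}
Let $M$ and $M'$ be quasi-free $P$-modules.
\begin{enumerate}
\item $M$ is homotopical, and every map from $M$ to an acyclic module is null-homotopic.
\item A quasi-isomorphism $M'\lra M$ induces a quasi-isomorphism on indecomposables.
\item If a map $M'\lra M$ is injective on indecomposables, then as a map of graded modules it is the inclusion of a summand with a free complement.
\end{enumerate}
Statements \textup{(2)} and \textup{(3)} also hold through any fixed arity.
\end{lemma}

\begin{proof}
The submodules $M_n$ generated by the arities at most $n$ form a filtration of $M$ which splits as a filtration of graded modules, with quotients $\ov M(n)\circ P$. So $M\circ_PX$ is filtered with quotients $\ov M(n)\otimes_{\Sigma_n}X^{\otimes n}$, and these preserve quasi-isomorphisms. Likewise $\Hom_P(M,Z)$ is the limit of a tower of surjections with kernels $\Hom_{\Sigma_n}(\ov M(n),Z(n))$, so it is acyclic if $Z$ is. This proves (1).

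In (2), the cone $Z$ is quasi-free and acyclic. If $\ov Z(m)$ is acyclic for $m<n$, then $Z_{n-1}$ is acyclic, and hence so is $\ov Z(n)=Z(n)/Z_{n-1}(n)$. In (3), lift a complement of $\ov{M'}$ in $\ov M$ to a graded $\Sigma$-submodule $E\subseteq M$. The map $M'\oplus(E\circ P)\lra M$ is bijective on the quotients of the filtration, so it is bijective.
\end{proof}

\subsection{Morphisms of minimal models}

For a minimal operad $P$, freeness of the homology of $Q$ forces freeness at the chain level.

\begin{theorem}\label{thm:minimal}
Let $f:P\lra Q$ be any morphism from a minimal operad to a quasi-free operad. The following are equivalent:
\begin{enumerate}
\item $f$ is derived PBW,
\item $Hf$ is PBW,
\item the $P$-module $Q$ is the direct sum of a contractible module and a free module $T\circ P$, where $T$ has zero differential.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:homology}(3), condition (3) implies (1), and (1) implies (2). Assume that $HQ=T\circ HP$. Then $T(0)=0$ and $T(1)$ is spanned by the identity. An equivariant choice of cycles representing $T$ gives a quasi-isomorphism
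\[ j:B=T\circ P\lra Q, \]
which restricts to $f$ on the summand $P=T(1)\circ P$.

Let $V_P$ and $V_Q$ be the generators of $P$ and $Q$. Removing the root vertex of a tree gives isomorphisms of graded $P$-modules
\[ P^+=V_P\circ P,\qquad Q^+=V_Q\circ Q. \]
Thus $B^+=P^+\oplus(T^+\circ P)$ is quasi-free with indecomposables $V_P\oplus T^+$. These have \emph{zero differential}, because $P$ is minimal.

We prove by induction on $n$ that, through arity $n$, the map $j$ is the inclusion of a graded summand with a free complement. This is clear for $n=1$. If it holds through arity $n-1$, then $Q$ is quasi-free through arity $n-1$. Since $V_Q$ lies in arities at least two, the components of $V_Q\circ Q$ of arity at most $n$ involve only components of $Q$ of arity less than $n$. Hence $Q^+$ is quasi-free through arity $n$.

By Lemma~\ref{lem:qf}(2), the map $B^+\lra Q^+$ induces a quasi-isomorphism on indecomposables through arity $n$. A quasi-isomorphism out of a complex with zero differential is injective. By Lemma~\ref{lem:qf}(3), we get $Q^+=B^+\oplus(E\circ P)$ as graded modules through arity $n$. Since $j$ is bijective in arity one, $Q=B\oplus(E\circ P)$ through arity $n$, which completes the induction.

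It follows that $j$ is injective and that $Q/B$ is quasi-free. This quotient is acyclic, so it is contractible by Lemma~\ref{lem:qf}(1). A short exact sequence of modules that splits as a sequence of graded modules and has contractible quotient is split. This proves (3).
\end{proof}

Minimality cannot be dropped. Let $P$ be free on a binary operation $\mu$ of degree one and its differential, and let $f:P\lra I$ be the augmentation, which is a quasi-isomorphism. Let $X$ have a basis $x,y,dy$ with $|x|=0$ and $|y|=2$, the only non-zero product being $\mu(x,x)=dy$. The quasi-isomorphism $X\lra\kk x$ is not preserved by $f_!$.

\subsection{Envelopes of Baranovsky type}

Baranovsky~\cite{Bar} put an enveloping $A_\infty$-structure on the symmetric algebra of an $L_\infty$-algebra, and~\cite{KT} recovers such a structure by homotopy transfer. The same kind of model exists for every PBW morphism.

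\begin{theorem}\label{thm:small}
Suppose that the conditions of Theorem~\ref{thm:minimal} hold. For every $P$-algebra $X$, the complex $T\circ X$ has a $Q$-algebra structure, natural in $X$, for which the inclusion $X\lra T\circ X$ is a map of $P$-algebras. The induced map of $Q$-algebras $f_!(X)\lra T\circ X$ is a surjective quasi-isomorphism.
\end{theorem}

\begin{proof}
We keep the notation of the previous proof. It is enough to construct a map of $P$-modules $p:Q\lra B$ with $pj=1$ whose kernel $K$ satisfies
\begin{equation}\label{eq:ideal}
q\circ_ix\in K\qquad\text{for all }q\in Q,\ x\in K.
\end{equation}
Indeed, $B=Q/K$ is then a $Q$-$P$-bimodule, $p$ is a map of bimodules and $K\cong Q/B$ is contractible. The theorem follows on applying $-\circ_PX$.

In arity one, $p$ is the identity. Suppose it has been constructed through arity $n-1$. For the rest of the proof we work through arity $n$.

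\head{Step 1} Let $K'\subseteq Q^+$ be the $\Sigma$-submodule spanned by the $q\circ_ix$ with $q\in Q^+$ and $x\in K$ of arity less than $n$. It is stable under the differential and the action of $P$. By~\eqref{eq:ideal} in arities less than $n$, it is the kernel of $V_Q\circ p:V_Q\circ Q\lra V_Q\circ B$. Hence $D=Q^+/K'$ is quasi-free, with underlying graded module $V_Q\circ B$.

Filter $Q^+$ and $D$ by the arity of the root vertex, which the differential does not increase. The associated graded map of $Q^+\lra D$ is $V_Q\circ p$, where $V_Q$ carries the linear part of the differential. It is a quasi-isomorphism by the K\"unneth formula. So the composite $j':B^+\lra Q^+\lra D$ is a quasi-isomorphism. As in the previous proof, $j'$ is injective and induces an injective quasi-isomorphism on indecomposables.

\head{Step 2} Through arity $n-1$, the map $p$ descends to a retraction $r:D\lra B^+$ of $j'$. Since $D$ is quasi-free, $P$-linearity extends $r$ uniquely to a chain map on the decomposable part $D^{\mathrm{dec}}(n)$ of $D(n)$. The intersection of $D^{\mathrm{dec}}(n)$ with $j'B(n)$ is the image of the decomposable part of $B^+(n)$, and there $rj'=1$. Thus $r$ extends to
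\[ S=D^{\mathrm{dec}}(n)+j'B(n) \]
with $rj'=1$. The quotient $D(n)/S$ is the cokernel of $j'$ on indecomposables, so it is acyclic. Hence $S$ is a summand of the complex of $\Sigma_n$-modules $D(n)$, and $r$ extends to $D(n)$. Define $p$ in arity $n$ as the composite $Q(n)\lra D(n)\lra B(n)$. Its kernel contains $K'(n)$, which gives~\eqref{eq:ideal} in arity $n$.
\end{proof}

Connected graded operads have minimal models~\cite{Mar}, and Theorems~\ref{thm:minimal} and~\ref{thm:small} apply to any lift of a morphism to these. This proves the corollary in the introduction. For instance, it is shown in~\cite{DT} that the morphisms
\[ \Lie\lra\Ass,\qquad\Lie\lra\mathsf{PreLie},\qquad\mathsf{PreLie}\lra\mathsf{Dend} \]
are PBW and that $\mathsf{Leib}\lra\mathsf{Diass}$ is not. All lifts of the first three are therefore derived PBW and have envelopes of Baranovsky type. By Theorem~\ref{thm:homology}(3), no morphism of dg operads inducing the fourth on homology is derived PBW.

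\subsection{Associative envelopes}

The associative envelope of a $P$-algebra is $U_P(X)=\partial P\circ_PX$, where $\partial P(n)=P(n+1)$ and $P$ acts on the first $n$ inputs. For a graded operad $O$, Khoroshkin~\cite[Theorem~2.4]{Kho} proved that $U_O$ has the PBW property exactly when $\partial O$ is free. The next result removes the Koszul hypothesis from~\cite[Theorem~2.5]{KT} and adds the converse.

\begin{cor}
Let $P$ be a quasi-free operad. The natural map $U_{HP}(HX)\lra HU_P(X)$ is invertible for all $P$-algebras $X$ if and only if $\partial HP$ is a free $HP$-module.
\end{cor}

\begin{proof}
The module $\partial P$ is quasi-free on the trees all of whose vertices lie between the root and the last leaf. Apply Lemma~\ref{lem:qf}(1) and Theorem~\ref{thm:homology}(3).
\end{proof}

\subsection{Freeness up to homotopy and algebras in families}\label{sec:families}

Let $Z$ be a $P$-module with a compatible left action of $P(1)$. We write $P\ltimes Z$ for the operad $P\oplus Z$ in which $z\circ_iz'=0$ and $\mu\circ_iz=0$ for $z,z'\in Z$ and $\mu\in P^+$. This construction turns modules into morphisms $P\lra P\ltimes Z$. It also makes sense for the operads concentrated in arities zero and one that appear in the appendix.

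\begin{prop}\label{prop:phantom}
Let $P\neq I$ be a connected operad concentrated in degree zero. There is a derived PBW morphism of connected operads $P\lra Q$ such that the module $Q$ is not chain equivalent to any quasi-free module. If all $P(n)$ are finite dimensional, so are all $Q(n)$.
\end{prop}

\begin{proof}
Regard $I=P/P^+$ as a $P$-module. Let $Z$ be the total complex of
\[ 0\lra\frac{P\otimes P}{P^+\otimes P^+}\lra(I\otimes P)\oplus(P\otimes I)\lra I\otimes I\lra0, \]
where $\otimes$ is the Cauchy product, the first map is given by the two projections and the second by the difference of the two projections. For an algebra $X$, let $X^2$ be the image of $P^+\circ_PX$ in $X$ and put $X'=X/X^2$. Applying $-\circ_PX$ gives
\[ 0\lra\frac{X\otimes X}{X^2\otimes X^2}\lra(X'\otimes X)\oplus(X\otimes X')\lra X'\otimes X'\lra0. \]
This is exact, since $(X^2\otimes X)\cap(X\otimes X^2)=X^2\otimes X^2$. Thus $Z\circ_PX$ is always acyclic. Taking $X$ free shows that $Z$ is acyclic, so $P\lra Q=P\ltimes Z$ is derived PBW.

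If $Q$ were chain equivalent to a quasi-free module, the projection $Q\lra Z$ would be null-homotopic by Lemma~\ref{lem:qf}(1). Then $Z$ would be contractible, and the map onto $I\otimes I$ would have a section. Now a module map $I\otimes I\lra I\otimes P$ sends $x_1\otimes x_2$ to some $a\,x_1\otimes x_2+b\,x_2\otimes x_1$. Substituting a non-zero $\mu\in P^+$ for $x_2$ gives $a=0$, and substituting it for $x_1$ gives $b=0$. The same argument applies to $P\otimes I$, so there is no section.
\end{proof}

The formula for the intersection used above fails over general rings, and this suggests varying the base. Let $C$ be a unital commutative dg algebra and let $X$ be a $P$-algebra in $C$-modules. Forming all tensor powers over $C$ gives a complex $M\circ_P^CX$. Recall that $X$ is K-flat if $X\otimes_C-$ preserves quasi-isomorphisms. We call $f$ \new{derived PBW in families} if it is derived PBW and, for every $C$, the functor $Q\circ_P^C-$ preserves quasi-isomorphisms between K-flat algebras.

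Let $\cP$ be the dg category with objects $n\geqslant0$ and morphisms $\cP(m,n)=P^{\otimes n}(m)$. The $P$-modules are the contravariant dg functors from $\cP$ to complexes~\cite{KM}. We call the covariant ones \new{representations}. An algebra $X$ over $C$ defines a representation $X^\otimes:n\longmapsto X^{\otimes_Cn}$, and
\[ M\circ_P^CX=M\otimes_{\cP}X^\otimes. \]
The next proof uses the familiar description of stable invariants of general linear groups by graphs with wheels; see~\cite{Dot} for its use with operads.

\begin{lemma}\label{lem:retract}
Let $L$ be a representation with $L(m)=0$ for $m>b$. There are a commutative dg algebra $C$ and a $P$-algebra $X$ over $C$, whose underlying dg module is a finite sum of copies of $C$, such that $L$ is a direct summand of $X^\otimes$.
\end{lemma}

\begin{proof}
We construct the universal algebra of a given rank that receives a map from $L$, and then find a retraction.

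\head{Step 1} Let $V=\kk^r$ with $r>2b$. Let $\widetilde C$ be the free commutative dg algebra on the complex
\[ \bigoplus_{a\geqslant2}\bigl(P(a)\otimes_{\Sigma_a}V^{\otimes a}\bigr)\otimes V^*\ \oplus\ \bigoplus_{m\leqslant b}L(m)\otimes_{\Sigma_m}(V^*)^{\otimes m}. \]
There are tautological chain maps
\[ \rho:P(a)\lra\widetilde C\otimes\Hom(V^{\otimes a},V),\qquad\lambda:L(m)\lra\widetilde C\otimes V^{\otimes m}. \]
They are equivariant for the symmetric groups and take values in $GL(V)$-invariants. Let $C$ be the quotient of $\widetilde C$ by the ideal generated by the coordinates of the elements
\[ \rho(\mu\circ_i\nu)-\rho(\mu)\circ_i\rho(\nu),\qquad\lambda(\mu\cdot\ell)-\rho(\mu)\cdot\lambda(\ell), \]
where $\mu,\nu\in P^+$, $\ell\in L$, and the dot is the action of $\mu\otimes1\otimes\cdots\otimes1$. This ideal is stable under $d$ and $GL(V)$, and it is homogeneous for the number of generators coming from $L$. We denote by a subscript $1$ the part in which this number is one.

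By construction, $X=C\otimes V$ is a $P$-algebra over $C$ and $\lambda:L\lra X^\otimes$ is a map of representations. By complete reducibility, $L'(n)=(C_1\otimes V^{\otimes n})^{GL(V)}$ defines a direct summand $L'$ of $X^\otimes$. It contains the image of $\lambda$, so it suffices to find a retraction $L'\lra L$.

\head{Step 2} Consider the part of $\widetilde C_1\otimes V^{\otimes n}$ involving $L(m)$ and $P(a_1),\dots,P(a_v)$. It has no invariants unless $m+v=n+\sum a_i$. Since $a_i\geqslant2$, this forces $v\leqslant m\leqslant b$, so $m+v\leqslant r$. By the fundamental theorems of invariant theory~\cite{Weyl}, for $e\leqslant r$ the matchings between the factors $V$ and the factors $V^*$ give a basis of the invariants of $V^{\otimes e}\otimes(V^*)^{\otimes e}$.

Consequently $(\widetilde C_1\otimes V^{\otimes n})^{GL(V)}$ is the space of decorated directed graphs of the following kind, taken up to isomorphism with Koszul signs. One vertex has no inputs and $m$ outputs, and is decorated by $L(m)$. Every other vertex has $a\geqslant2$ inputs and one output, and is decorated by $P(a)$. There are $n$ numbered outgoing legs and no incoming ones.

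If such a graph $\Gamma$ has a directed cycle, put $\varepsilon(\Gamma)=0$. Otherwise the part of $\Gamma$ below the $L$-vertex is a forest, which composes to an element of $\cP(m,n)$. Let $\varepsilon(\Gamma)\in L(n)$ be the value of this element on the decoration of the $L$-vertex. Then $\varepsilon$ commutes with the differential, with permutations of the legs and with grafting an operation onto the legs, and $\varepsilon\lambda=1$.

\head{Step 3} It remains to see that $\varepsilon$ descends to $L'$. By complete reducibility, the invariants in the kernel of $\widetilde C_1\otimes V^{\otimes n}\lra C_1\otimes V^{\otimes n}$ are spanned by the matchings of one defining relation with further generators and the legs. These are differences $\Gamma'-\Gamma$ in which $\Gamma'$ arises from $\Gamma$ by one of two moves. The first contracts an edge between two distinct $P$-vertices. The second absorbs into the $L$-vertex a $P$-vertex all of whose inputs come from it. Since a $P$-vertex has a single output and the $L$-vertex has no inputs, neither move affects the existence of a directed cycle. If there is no cycle, $\varepsilon(\Gamma)=\varepsilon(\Gamma')$ because $L$ is a representation.
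\end{proof}

\begin{theorem}\label{thm:families}
Let $f:P\lra Q$ be a morphism with $P$ connected and all $P(n)$ and $Q(n)$ finite dimensional. Then the $P$-module $Q$ is chain equivalent to a free module on a basis of cycles if and only if $f$ is derived PBW in families.
\end{theorem}

\begin{proof}
If $Q$ is chain equivalent to $T\circ P$, then $Q\circ_P^CX$ is naturally chain equivalent to $\bigoplus_nT(n)\otimes_{\Sigma_n}X^{\otimes_Cn}$. This functor preserves quasi-isomorphisms between K-flat modules, and $f$ is derived PBW by Theorem~\ref{thm:homology}(3).

Conversely, that theorem gives $HQ=T\circ HP$. Choose cycles to obtain a quasi-isomorphism $T\circ P\lra Q$, and let $Z$ be its cone. We must show that $Z$ is contractible.

The functor $Z\circ_P^C-$ preserves quasi-isomorphisms between K-flat algebras. For a cell algebra $X$ over $C$ on finitely many generators $V$, the weight filtrations of Lemma~\ref{lem:cell} on $X$ and $Z\circ^C_PX$ split as filtrations of graded $C$-modules. Their associated graded modules are $C\otimes(P\circ V)$ and $C\otimes(Z\circ V)$. Thus $X$ is K-flat and $Z\circ_P^CX$ is acyclic, and the same holds for all cell algebras by passing to filtered colimits. Taking cell resolutions, we find that $Z\circ_P^CX$ is acyclic for every K-flat algebra $X$.

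By Lemma~\ref{lem:retract}, $Z\otimes_{\cP}L$ is acyclic for every representation $L$ that vanishes on large integers. Since $\cP(m,n)=0$ for $m<n$, every representation is an increasing union of such subrepresentations, so $Z\otimes_{\cP}L$ is acyclic for all $L$. We finish with the usual duality argument for pure acyclic complexes, as in~\cite{Emm}. Take for $L$ the aritywise dual $Z^*$. Each $Z(n)$ is finite dimensional, so
\[ \Hom_P(Z,Z)=\Hom_P(Z,Z^{**})=(Z\otimes_{\cP}Z^*)^* \]
is acyclic. Hence the identity of $Z$ is null-homotopic.
\end{proof}

\section{Further directions}\label{sec:further}

\subsection{Operads with constants}

When $HP(0)\neq0$, Theorem~\ref{thm:general} still decides when $Hf_!$ has the form $TH$, but we have not characterised the weaker condition that $F$ be invertible. The first example of the appendix shows that this condition is not determined by $Hf$, even when $f_!$ preserves quasi-isomorphisms. One may ask for a small class of test algebras to replace the abelian algebras of Theorem~\ref{thm:abelian}.

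\subsection{Homotopical modules}

Preservation of quasi-isomorphisms is automatic for quasi-free modules over connected operads, and it follows from the PBW property of $Hf$ in the situation of Theorem~\ref{thm:minimal}. Proposition~\ref{prop:phantom} shows that in general it can also result from identities satisfied by tensor powers over a field. We do not have an intrinsic description of the modules $Z$ for which $Z\circ_PX$ is always acyclic.

\appendix
\section{Three counterexamples}

Each example below is a derived PBW morphism $f$ for which $(Hf)_!$ does not preserve quasi-isomorphisms. Each violates just one hypothesis of Theorem~\ref{thm:homology}(2).

\head{Constants} Let $P(0)=\kk e$, $P(1)=\kk$ and $P(n)=0$ for $n\geqslant2$. An algebra is a complex $X$ with a cycle $e$ of degree zero. Let $\Omega^j$ be the $\Sigma$-module of polynomial $j$-forms, so that $\Omega^j\circ V=S(V)\otimes\Lambda^jV$. Let $e$ act on the $i$th input by the substitution $x_i=1$, $\delta x_i=0$, where $\delta$ is the de Rham differential. Then
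\[ \Omega^j\circ_PX=S(X)/(e-1)\otimes\Lambda^j(X/\kk e), \]
and $0\to\kk\to\Omega^0\to\Omega^1\to\Omega^2$ is an exact sequence of $P$-modules. Let $M$ be the complex $\Omega^1\lra\Omega^2$ in degrees one and zero. Its homology consists of $\Omega^0/\kk$ and $\Omega^2/\delta\Omega^1$.

The modules $M$ and $\Omega^j$ are derived PBW. Indeed, if $[e]\neq0$ in $HX$, then $X$ is the free algebra on a complex, so $F_X$ is invertible. If $[e]=0$, then $1$ is a boundary in $S(X)/(e-1)$, so each $\Omega^j\circ_PX$ is acyclic. Moreover, $\Omega^j$ and its quotients vanish on $HX$. Thus both sides of $F_X$ are zero.

However, $\Omega^0/\kk$ is not homotopical. Its value on the acyclic algebra with basis $h$ and $e=dh$ is $\kk h$, while its value on the zero algebra is zero. So $P\lra P\ltimes M$ is the required morphism.

Now let $M'$ be the direct sum of the complexes $\kk\to\Omega^0$ and $\kk\to\Omega^0\to\Omega^1\to\Omega^2$, ending in degrees one and zero respectively. It is homotopical and $HM'\cong HM$. But $H(M'\circ_P0)$ is two dimensional, while $HM'\circ_P0=0$. The morphisms from $P$ to $P\ltimes M$ and to $P\ltimes M'$ therefore induce the same map on homology, both envelopes preserve quasi-isomorphisms, and only the first morphism is derived PBW.

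\head{Negative degrees} We use a dg algebra of M.~Hovey and K.~Lockridge~\cite[Section~2]{HL}, which they attribute to F.~Muro. Let $K=\kk[v,v^{-1}]$ with $|v|=4$, and put
\[ A=K\langle u,a\rangle/(a^2,\ ua+au-v),\qquad|u|=1,\quad|a|=3,\quad du=0,\quad da=u^2. \]
The elements $u^i$ and $u^ia$ form a $K$-basis, so $R=HA=K[u]/(u^2)$. If $x$ is a cycle in a left $A$-module and $ux=dy$, then $z=ax+uy$ is a cycle and $uz=vx+d(ay)$. Hence the kernel and the image of $u$ agree on homology, which is therefore $R$-free. So every left $A$-module receives a quasi-isomorphism from a free one, and every homotopical module over the operad $P=A$ is derived PBW.

The assignment $u\mapsto u$, $a\mapsto-a$ identifies $A$ with its graded opposite, so the diagonal bimodule $A$ is a right $A\otimes A$-module. Let $E$ be a semi-free resolution of it, and let $M=E\otimes\kk\Sigma_2$ in arity two. Then $M\circ_AX=E\otimes_{A\otimes A}(X\otimes X)$, so $M$ is homotopical and thus derived PBW. But $HM\circ_RY=Y\otimes_RY$ does not preserve quasi-isomorphisms, because $\Tor^R_1(K,K)\neq0$. The right module $A\otimes M$ is chain equivalent to a sum of shifts of $M$, so $A\lra A\ltimes(A\otimes M)$ is the required morphism.

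\head{Positive characteristic} Let $\kk$ have characteristic $p\geqslant5$ and let $P=I$. Let $M$ be a complex $E_1\lra E_0$ of free $\kk\Sigma_p$-modules, placed in arity $p$, with $H_0M$ the trivial module. It is homotopical, so it suffices to test $F_X$ on graded spaces $X$. For these, $X^{\otimes p}$ is a sum of modules induced from characters of Young subgroups. Each such summand $S$ is projective, trivial or the sign module.

The kernel and the cokernel of $HM\otimes_{\Sigma_p}S\lra H(M\otimes_{\Sigma_p}S)$ are $H_2(\Sigma_p,S)$ and $H_1(\Sigma_p,S)$. These vanish if $S$ is projective. If $S$ is one dimensional, $H_i(\Sigma_p,S)$ is a quotient of the coinvariants of $H_i(C_p,\kk)\otimes S$ under the action of $\mathbb F_p^\times$ coming from the normaliser of the Sylow subgroup $C_p$. For $i=1,2$, this group acts on $H_i(C_p,\kk)$ by a character of order $p-1\geqslant4$ and on $S$ by a character of order at most two, so the coinvariants vanish. Hence $I\lra I\ltimes M$ is derived PBW.

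On the other hand, $H_0M$ gives the $p$th symmetric power. Its value on the acyclic complex with basis $x,dx$, where $|x|=2$, has the non-zero homology class $x^p$. So $HM$ is not homotopical.

\end{document}
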